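\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\pagestyle{plain}
\title{Positivity and rigidity of quasilocal mass with a curved background}
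\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Lott's positivity theorem for quasilocal energy relative to a background with nonnegative curvature operator. Under his curvature hypothesis and a boundary condition with optimal constant, the Brown-York energy itself is nonnegative. We prove rigidity results for both energies, and show that the spinorial energy of large spheres recovers the ADM mass.
\end{abstract}

\maketitle

\section{Introduction}

A quasilocal energy compares a compact region with a reference region that has the same boundary. One wants it to be nonnegative under a curvature condition, to be rigid when it vanishes, and to recover the ADM mass on large regions. For convex reference regions in $\R^3$, the Brown-York energy has these properties \cite{FST,ST}.

Lott \cite{L} introduced a spinorial energy for which the reference region may be curved. Let $N$ and $M$ be compact connected Riemannian spin manifolds of dimension $n\ge2$ with nonempty boundary. Let $f:(N,\partial N)\to(M,\partial M)$ be a smooth map that sends each component of $\partial N$ onto a component of $\partial M$ by a spin isometry. Matching the outward unit normals $\nu$ identifies $TN$ with $f^*TM$ over $\partial N$. We write $R$ for scalar curvature, $A=\nabla\nu$ for the shape operator and $H=\Tr A$, and we suppress pullbacks to $\partial N$. Let $C$ be a nonempty union of components of $\partial N$.

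Lott solves the Dirac equation on $N$, twisted by the dual spinors of $M$. On the boundary a solution $\psi$ is a differential form, and its tangential part is required to be $\overline 1_C$. Here $\overline 1_C$ is the orthogonal projection of the characteristic function $1_C$ to the space of data for which the problem is solvable. The energy $\cE_C$ is the infimum of $\int_{\partial N}\langle\psi,\nabla_\nu\psi\rangle$ over the solutions. The main Riemannian theorem of \cite{L} says that $\cE_{\partial N}=0$ if $f$ is an isometry, and that $\cE_C\ge0$ if
\begin{equation}\label{hyp}
M\text{ has nonnegative curvature operator}\quad\text{and}\quad R_N\ge|\Lambda^2df|\,f^*R_M.
\end{equation}

When $\overline 1_C=1_C$, the energy $\cE_C$ is the sum of the Brown-York energy
\[
\cB_C=\frac12\int_C(H_M-H_N)
\]
and a term that is quadratic in the unknown boundary values of $\psi$ \cite[Proposition 2.29]{L}. In Section \ref{sect2} we show that positivity survives when this term is dropped. Let $\kappa_+$ be the pointwise maximum of zero and the principal curvatures of $\partial M$.

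\begin{theorem}\label{main}
Assume (\ref{hyp}) and one of the following conditions.\\
1. $H_N+H_M\ge2\kappa_+$ on $\partial N$, with strict inequality somewhere, and $\HH^1(M,\partial M;\R)=0$.\\
2. $n\ge3$, $H_N>0$, and $A_M$ is a positive definite Codazzi tensor.\\
Then $\cB_C\ge0$. Equality holds if and only if the identification $TN\cong f^*TM$ over $C$ extends to a parallel isometry over $N$. In the case of equality, $f$ is a Riemannian covering if $n\ge3$ and $M$ has positive sectional curvature, and $N$ is isometric to $M$ if $M\subset\R^n$ and $C=\partial N$.
\end{theorem}

The cohomological assumption is automatic if $H_M\ge0$ and $H_M\not\equiv0$. Condition 1 does not require $\partial M$ to be convex, and it can hold when $H_N$ is negative. Condition 2 covers all strictly convex domains in $S^n$ and in $\R^n$; for the latter, the result is the Shi-Tam theorem \cite{ST}.

It is natural to ask whether $H_N>0$ suffices for every background with convex boundary. It does not, and the constant $2$ in condition 1 is optimal.

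\begin{theorem}\label{sharp}
For each $n\ge3$ and $\delta\in(0,1)$ there is a map $f:N\to M=B^3\times T^{n-3}$ as above that satisfies (\ref{hyp}), with $A_M\ge0$, $H_N>(1-\delta)H_M$ and $\cB_{\partial N}<0$. In particular, $H_N>0$ and $H_N+H_M>(2-\delta)\kappa_+$. If $n=3$ then one can also arrange that $A_M>0$.
\end{theorem}

Section \ref{sect3} returns to the spinorial energy. We first address the equality case of Lott's theorem. The conclusions drawn in \cite{L} are that equality holds in (\ref{hyp}), and that $N$ is Ricci flat if $M$ is flat.

\begin{theorem}\label{rigid}
Assume (\ref{hyp}) and $\cE_C=0$.\\
1. If $\overline 1_C=1_C$ then $A_N=A_M$ on $C$. If in addition $M$ is flat then $N$ is flat.\\
2. Suppose instead that $n\ge3$ and $\int_Z(H_N+H_M)>0$ for each component $Z$ of $\partial N$. If $M$ has positive sectional curvature then $f$ is a Riemannian covering. If $M$ is a domain in $\R^n$ with $A_M>0$ then $N$ is isometric to $M$.
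\end{theorem}

The integral in part 2 cannot be allowed to vanish; see Remark \ref{torus}.

Finally, we prove the large sphere limit that was expected in \cite{L}. Let $(X,g)$ be a complete connected spin manifold of dimension $n\ge3$ with one end. Assume that the end is asymptotically flat, with $g_{ij}-\delta_{ij}=O_3(|x|^{-\tau})$ for some $\tau>\frac{n-2}2$. Fix a smooth map $f:X\to\R^n$ that equals $x$ outside a compact set. Let $N_r$ be the region bounded by $\{|x|=r\}$. Let $M_r$ be the ball of radius $r$ in $\R^n$, with a scalar-flat metric $g_r$ that induces the same boundary metric as $g$ and satisfies
\begin{equation}\label{back}
|g_r-g_{Eucl}|+r|\partial g_r|+r^2|\operatorname{Rm}(g_r)|=O(r^{-\tau}).
\end{equation}
Such metrics exist for large $r$, and can be taken to be flat if $n=3$.

\begin{theorem}\label{adm}
If $R_g$ is nonnegative and integrable, and the ADM mass $m$ is positive, then the energy $\cE_{\partial N_r}$ relative to $M_r$ converges to $\frac{n-1}2\vol(S^{n-1})\,m$ as $r\to\infty$.
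\end{theorem}

We now compare these results with earlier work. The Shi-Tam theorem and its extensions in \cite{Chow,EMW} concern flat backgrounds and use an asymptotically flat extension. Mondal and Yau \cite{MY1} discuss Schoen's question of whether the extension can be avoided, and avoid it for a perturbative class of data. Our proof uses no extension under condition 1. Under condition 2 it uses a compact piece of the quasi-spherical extension of Bartnik and Shi-Tam \cite{Bartnik,ST}.

The closest method is in \cite{MY2}. For the round Euclidean ball, Mondal and Yau introduce an elliptic boundary condition that fixes, at every point, the component of $\psi$ along the model section. We use the same normalization. Their boundary estimate depends on the roundness of the sphere; ours comes from a second Dirac equation on $M$. They also compare total mean curvature with that of a small spherical cap, without needing a map $f$. The curvature estimate behind (\ref{hyp}) is due to Llarull, Goette-Semmelmann and Listing \cite{GS,Listing,Llarull}. The boundary version in \cite{L2} assumes a pointwise comparison of mean curvatures, convexity of $\partial M$ and $\chi(M)\ne0$; see also \cite{WX}. Bounds on total mean curvature that involve no background space are proved in \cite{Baer}.

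We do not treat the Lorentzian part of \cite{L}. The equality case for $\cE_C$ remains open when $0\ne\overline 1_C\ne1_C$ and part 2 of Theorem \ref{rigid} does not apply.

\section{Brown-York energy}\label{sect2}

Section \ref{s21} sets up the notation and Section \ref{s22} studies sections with zero energy. Sections \ref{s23} and \ref{s24} prove Theorem \ref{main} under conditions 1 and 2, respectively. Section \ref{s25} proves Theorem \ref{sharp}.

\subsection{Background}\label{s21}

Let $\Cl_n\cong\Lambda^*\R^n$ be the real Clifford algebra, with $v^2=-|v|^2$. The spin structures of $TN$ and $f^*TM$, acting by left and right multiplication, give a $\mathbb Z_2$-graded bundle $E$ on $N$ with fiber $\Cl_n$. The Clifford module of \cite{L} is $E\otimes\mathbb C$ if $n$ is even, and two copies of it if $n$ is odd. Put $\Sigma=\partial N$. Then $E|_\Sigma=\Cl(TN)|_\Sigma\cong\Lambda^*T^*N|_\Sigma$. The Dirac operator $D=\sum e_i\nabla_{e_i}$ satisfies
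\begin{equation}\label{green}
\int_N\big(\langle D\psi,\psi'\rangle-\langle\psi,D\psi'\rangle\big)=\int_\Sigma\langle\nu\psi,\psi'\rangle .
\end{equation}
Write $D^2=\nabla^*\nabla+\cW$ and
\[
Q_N(\psi)=\int_N\big(|\nabla\psi|^2+\langle\cW\psi,\psi\rangle\big).
\]
For the identity map of $M$ we have $E=\Lambda^*T^*M$ and $D=d+d^*$. Forms of different degrees are orthogonal for the corresponding quadratic form $Q_M$.

Suppose that the curvature operator $\cR_M$ is nonnegative. At a point, write $\cR_M=\sum_a\sigma_a\otimes\sigma_a$ with $2$-forms $\sigma_a$. Then $R_M=2\sum|\sigma_a|^2$ and $\cW\psi=\frac14R_N\psi+\frac12\sum(f^*\sigma_a)\psi\sigma_a$. Put $\mu=|\Lambda^2df|$ and $\theta_a=\mu^{-1}f^*\sigma_a$, with $\theta_a=0$ if $\mu=0$. The Bianchi identity gives $\sum\sigma_a^2=-\sum|\sigma_a|^2$, and likewise for the $\theta_a$. As in \cite{GS}, it follows that
\begin{equation}\label{weit}
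4\langle\cW\psi,\psi\rangle=(R_N-\mu f^*R_M)|\psi|^2+\mu\sum_a(|\sigma_a|^2-|\theta_a|^2)|\psi|^2+\mu\sum_a|\theta_a\psi-\psi\sigma_a|^2 .
\end{equation}
Thus (\ref{hyp}) implies that $\cW\ge0$ on both $N$ and $M$.

Let $\nabla^\Sigma$ be the Levi-Civita connection of $\Sigma$, extended so that $\nu$ is parallel. For $X\in T\Sigma$, the Gauss formula reads
\begin{equation}\label{gauss}
\nabla_X\psi=\nabla^\Sigma_X\psi+\tfrac12\nu(A_NX)\psi-\tfrac12\psi\nu(A_MX).
\end{equation}
Let $e_1,\dots,e_{n-1}$ be an orthonormal frame of $\Sigma$. Integration by parts gives
\begin{equation}\label{boch}
\int_N|D\psi|^2=Q_N(\psi)+\int_\Sigma\langle P\psi,\psi\rangle,\qquad P=\sum_ie_i\nu\nabla_{e_i}=\cA+V,
\end{equation}
for all $\psi\in H^1(N;E)$. Here
\[
\cA=\sum_ie_i\nu\nabla^\Sigma_{e_i},\qquad V\psi=\tfrac12H_N\psi-\tfrac12\sum_ie_i\nu\psi\nu(A_Me_i).
\]
Left multiplication by $\nu$ anticommutes with $\cA$ and with $V-\frac12H_N$. Put $h=\frac12(H_N+H_M)$. If $A_Me_i=\kappa_ie_i$ and $\kappa_I=\sum_{i\in I}\kappa_i$ then
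\begin{equation}\label{pot}
Ve_I=\big(\tfrac12(H_N-H_M)+\kappa_I\big)e_I,\qquad V(\nu e_I)=(h-\kappa_I)\nu e_I .
\end{equation}
In particular, a relative harmonic $1$-form $\eta$ on $M$ satisfies $Q_M(\eta)+\int_{\partial M}H_M|\eta|^2=0$. So $\HH^1(M,\partial M;\R)=0$ if $H_M\ge0$ and $H_M\not\equiv0$.

An even section of $E|_\Sigma$ has the form $\psi=\alpha+\nu\beta$, where $\alpha$ is an even form and $\beta$ is an odd form on $\Sigma$. We identify it with $\alpha+\beta\in\Omega^*(\Sigma)$, and write $\psi_p$ for the part of degree $p$. Under this identification, $\cA=-(d+d^*)$ and $V$ preserves the degree.

\subsection{Sections with zero energy}\label{s22}

\begin{lemma}\label{par}
Assume (\ref{hyp}), and suppose that $Q_N(\psi)=0$ for some $\psi\ne0$.\\
1. The algebraic curvature operator $\cR'=\cR_N-\mu\sum\theta_a\otimes\theta_a$ satisfies $\cR'(\zeta)\psi=0$ for all $2$-forms $\zeta$. Its Ricci contraction vanishes.\\
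2. If $n\ge3$ and $M$ has positive sectional curvature then $f$ is a Riemannian covering.\\
3. If $M$ is flat and $A_N=A_M$ on a component of $\Sigma$ then $N$ is flat. If $M\subset\R^n$ has connected boundary and $A_N=A_M$ on all of $\Sigma$ then $N$ is isometric to $M$.
\end{lemma}

\begin{proof}
The section $\psi$ is parallel and each term in (\ref{weit}) vanishes. Hence
\[
\cR_N(\zeta)\psi=\psi\,\cR_M(f_*\zeta)=\mu\sum_a\langle\theta_a,\zeta\rangle\psi\sigma_a=\mu\sum_a\langle\theta_a,\zeta\rangle\theta_a\psi .
\]
As $\cR'$ satisfies the Bianchi identity, Clifford contraction gives $\Ric'(X)\psi=0$ for all $X$. This proves part 1.

For part 2 we argue as in \cite{Listing}. Let $\lambda_i$ be the singular values of $df$ and let $K_{ij}>0$ be the sectional curvatures of the corresponding planes in $M$. Where $\mu>0$, the middle term of (\ref{weit}) gives $\sum_{i<j}(\mu^2-\lambda_i^2\lambda_j^2)K_{ij}=0$. So $\lambda_i\lambda_j=\mu$ for $i\ne j$, and $f^*g_M=\mu g_N$. By part 1, $\Ric_N=f^*\Ric_M$ there. The two conformal metrics therefore have the same Einstein tensor. It is divergence free for both, which gives $(n-2)\Ric_N(\nabla\log\mu)=0$. Thus $\mu$ is locally constant on $\{\mu>0\}$. On $\Sigma$ we have $\mu\ge1$, and hence $\mu=1$ by conformality. So $\mu\equiv1$, and $f$ is a local isometry that sends boundary to boundary. It is therefore a covering.

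In part 3, $N$ is Ricci flat. Extend $M$ by a thin flat exterior collar, and attach that collar to $N$ along the given component. In Gaussian coordinates the Ricci flat equation determines all normal derivatives of the metric from the boundary metric and $A$, so the union is smooth. It is analytic \cite{DK} and flat on an open set, hence flat. For the last statement, attach a copy of $\R^n\setminus M$ to each component of $\Sigma$. The result is complete and flat with Euclidean volume growth, so it is $\R^n$. There is thus only one copy, and it is embedded by a rigid motion.
\end{proof}

\subsection{A transmission problem}\label{s23}

In this section we assume condition 1 of Theorem \ref{main}, which implies that $\partial M$ is connected. From (\ref{hyp}), the next proposition uses only that $\cW\ge0$ on $N$ and $M$.

\begin{proposition}\label{key}
For each locally constant function $c$ on $\Sigma$, there is an even section $\psi\in H^1(N;E)$ with $D\psi=0$, $\psi_0=c$ and
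\begin{equation}\label{keyineq}
\frac12\int_\Sigma(H_M-H_N)c^2\ \ge\ Q_N(\psi)+\int_\Sigma(h-\kappa_+)|\psi-c|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\widehat M$ consist of one copy of $M$ for each component of $\Sigma$, so that $\partial\widehat M=\Sigma$. For a form $\omega$ on $\widehat M$, put $\xi=\nu\omega|_\Sigma$. The boundary operator in (\ref{boch}) for $\widehat M$ is $P+\frac12(H_M-H_N)$. Since $\nu$ anticommutes with $P-\frac12H_N$, we obtain
\begin{equation}\label{bochM}
\int_\Sigma\langle P\xi,\xi\rangle=Q_{\widehat M}(\omega)-\int_{\widehat M}|D\omega|^2+\int_\Sigma h|\xi|^2 .
\end{equation}

Consider the operator $(\psi,\omega)\mapsto(D\psi,-D\omega)$ with the boundary condition $\psi=\xi$. This condition is the fixed space of the symmetric involution $(\psi,\omega)\mapsto(\nu\omega,-\nu\psi)$. The involution anticommutes with $\cA\oplus\cA$ and with the conormal symbol $\nu\oplus(-\nu)$, so the problem is elliptic and self-adjoint \cite[Section 7]{BB}. By (\ref{boch}) and (\ref{bochM}), an element of the kernel satisfies
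\[
Q_N(\psi)+Q_{\widehat M}(\omega)+\int_\Sigma h|\xi|^2=0.
\]
It is parallel and vanishes where $h>0$, so it is zero. The operator is therefore invertible. Consequently, for each $j\in H^{1/2}(\Sigma;\Lambda^*T^*\Sigma)$ there are a unique even $\psi$ and odd $\omega$ in $H^1$ with
\begin{equation}\label{jump}
D\psi=0,\qquad D\omega=0,\qquad\psi|_\Sigma-\xi=j .
\end{equation}
They depend continuously on $j$.

Let $\omega'$ be the $1$-form part of $\omega$. Its normal component on $\Sigma$ is $-\xi_0$ and its tangential part is $\xi_1$. The degree zero part of $D\omega=0$ is $d^*\omega'=0$. Hence $\xi_0$ has mean zero on each component of $\Sigma$.

We take $j=c+du$, and will choose the function $u$ so that $\xi_0=0$. Suppose that this has been done. Then $\psi_0=c$, $\psi_1=\xi_1+du$ and $\psi_p=\xi_p$ for $p\ge2$. Subtracting (\ref{bochM}) for $\omega'$ from (\ref{bochM}) for $\omega$ gives
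\[
\int_\Sigma\langle P\xi,\xi\rangle=\int_\Sigma\langle V\xi_1,\xi_1\rangle+Q_{\widehat M}(\omega-\omega')+\int_{\widehat M}|D\omega'|^2+\sum_{p\ge2}\int_\Sigma h|\xi_p|^2 .
\]
Also, $Pj=\frac12(H_N-H_M)c-d^*du+Vdu$. The first two terms have degree zero, so
\[
\int_\Sigma\langle Pj,2\xi+j\rangle=\frac12\int_\Sigma(H_N-H_M)c^2+\int_\Sigma\langle Vdu,2\xi_1+du\rangle .
\]
The sum of the two left-hand sides is $\int_\Sigma\langle P\psi,\psi\rangle=-Q_N(\psi)$. Since $V=h-A_M$ in degree one, we find
\begin{align}\label{ident}
\frac12\int_\Sigma(H_M-H_N)c^2={}&Q_N(\psi)+Q_{\widehat M}(\omega-\omega')+\int_{\widehat M}|D\omega'|^2\\
&+\int_\Sigma\Big(\langle(h-A_M)\psi_1,\psi_1\rangle+h\sum_{p\ge2}|\psi_p|^2\Big).\notag
\end{align}
Every term on the right is nonnegative, and (\ref{keyineq}) follows.

It remains to find $u$. Let $\dot H^s$ be the space of $H^s$-functions with mean zero on each component of $\Sigma$. Define $\cL:\dot H^{3/2}\to\dot H^{1/2}$ by $\cL u=\xi_0$, where $\xi$ comes from (\ref{jump}) with $j=du$. It suffices to show that $\cL$ is onto.

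Let $\Pi$ be the positive spectral projection of $\cA$. The Calder\'on projectors of $N$ and $\widehat M$ are pseudodifferential operators with the same principal symbol as $1-\Pi$ \cite{BW}. As $\nu$ anticommutes with $\cA$, the maps $j\mapsto\Pi\psi$ and $j\mapsto(1-\Pi)\xi$ are compact on $H^{1/2}$. Now
\[
\xi=-\Pi j+\Pi\psi+(1-\Pi)\xi,\qquad(\Pi\,du)_0=-\tfrac12(d^*d)^{1/2}u .
\]
So $\cL$ is a compact perturbation of the isomorphism $\frac12(d^*d)^{1/2}$, and has index zero.

Suppose that $\cL u=0$. By (\ref{ident}) with $c=0$, the section $\psi$ is parallel and vanishes where $h>\kappa_+$. Hence $\psi=0$ and $\xi_1=-du$. Also by (\ref{ident}), $\omega'$ is closed and coclosed. Its restriction to $\Sigma$ is exact, and $\HH^1(M;\R)\to\HH^1(\partial M;\R)$ is injective. So $\omega'=dv$, where $v$ is harmonic with zero normal derivative. Thus $\omega'=0$ and $u=0$. This proves the proposition.
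\end{proof}

\begin{proof}[Proof of Theorem \ref{main} under condition 1]
Taking $c=1_C$ gives $\cB_C\ge0$. If $\cB_C=0$ then $\psi$ is parallel, and $\psi=1_C$ at the points where $h>\kappa_+$. So the constant $|\psi|$ is at most one. As $\psi_0=1$ on $C$, we have $\psi=1$ there. Parallel transport preserves the subbundle of $E$ with fiber $\Spin(n)$. The formula $v\psi=\psi\,U(v)$ therefore defines a parallel isometry $U:TN\to f^*TM$ that extends the identification over $C$.

Conversely, the existence of such a $U$ implies that $A_N=A_M$ on $C$, so $\cB_C=0$. The remaining statements follow from Lemma \ref{par}.
\end{proof}

\subsection{Codazzi boundary}\label{s24}

We now assume condition 2. We will reduce to condition 1 by attaching collars.

Put $b_t=\Id+tA_M$ and $g_t=g_{\partial M}(b_t\,\cdot\,,b_t\,\cdot\,)$. Since $b_t$ is Codazzi, the Levi-Civita connection of $g_t$ is $b_t^{-1}\nabla b_t$. The slices of the metric $dt^2+g_t$ on $\partial M\times[0,\infty)$ have shape operator $A_t=b_t^{-1}A_M$. It is Codazzi for $g_t$ and satisfies $\partial_tA_t=-A_t^2$. Hence the curvature operator of $dt^2+g_t$ vanishes on $\partial_t\wedge T\partial M$. On $\Lambda^2T\partial M$ it equals
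\[
(\Lambda^2b_t)^{-1}\big(\cR_{\partial M}-\Lambda^2A_M\big).
\]
The first factor is positive definite and the second is nonnegative, by the Gauss equation in $M$. The product has nonnegative eigenvalues, so $dt^2+g_t$ has nonnegative curvature operator.

Put $H_t=\Tr A_t$ and $\Theta_t=\frac12(H_t^2-|A_t|^2)>0$. As in \cite{ST}, solve
\[
H_t\,\partial_tu=u^2\triangle_{g_t}u+(u-u^3)\Theta_t,\qquad u|_{t=0}=H_M/H_N,
\]
on $\Sigma\times[0,\infty)$. The maximum principle keeps $u$ between $\min(1,\min u|_{t=0})$ and $\max(1,\max u|_{t=0})$, so the solution exists for all $t$. The equation says that $u^2dt^2+g_t$ and $dt^2+g_t$ have the same scalar curvature. The slices of the first metric have mean curvature $H_t/u$. On each component of $\Sigma$,
\begin{equation}\label{mono}
\frac d{dt}\int\Big(H_t-\frac{H_t}u\Big)=-\int\Theta_t\frac{(u-1)^2}u\le0 .
\end{equation}

Let $N_T$ and $M_T$ be obtained by attaching the two collars, up to $t=T$, and extend $f$ by the identity. On the collar the forms $\sigma_a$ are tangential. So (\ref{weit}) holds there with $\mu$ replaced by $1$ and $\theta_a=\sigma_a$, which shows that $\cW\ge0$. Since $A_T=T^{-1}\Id+O(T^{-2})$, $u$ is bounded and $n\ge3$, the inequality in condition 1 holds strictly on $\partial N_T$ for large $T$. The cohomological condition holds because $H_M>0$.

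The metrics are only piecewise smooth, but the proof of Proposition \ref{key} still applies. Continuity of sections across $t=0$ is another elliptic self-adjoint transmission condition. The terms in (\ref{boch}) at $t=0$ cancel, because the induced metrics, the twisting connections and the mean curvatures agree there. The statement about Calder\'on projectors can be applied on the smooth collars.

Hence the Brown-York energy of $C\times\{T\}$ is nonnegative, and (\ref{mono}) gives $\cB_C\ge0$. If $\cB_C=0$ then $u=1$ on $C\times[0,T]$, and there is a section with $Q_{N_T}(\psi)=0$ that equals $1$ on $C\times\{T\}$. Being parallel, it equals $1$ on $C\times[0,T]$. The proof of Theorem \ref{main} concludes as before.

\subsection{Sharpness}\label{s25}

We prove Theorem \ref{sharp}. The manifold $N$ will be $M$ with a collar attached. Across the collar, a fraction $\delta$ of the mean curvature of a narrow band is removed. A slightly larger amount of scalar curvature appears far away, and a conformal change turns it back into mean curvature. We work in dimension three until the last step.

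We use metrics $g_F=F^{-1}ds^2+F\,d\varphi^2$, with $\varphi\in\R/2\pi\mathbb Z$. The area form is $ds\,d\varphi$ and the Gauss curvature is $K=-F_{ss}/2$. The metric is smooth on $S^2$ if $F$ is smooth on a closed interval, positive inside, and vanishes at the endpoints with slopes $\pm2$.

\medskip\noindent
\emph{Step 1. The background.}
Fix a smooth concave function $G$ on $[0,3]$ with $G(t)=t$ for $t\le1$, $G(3)=0$ and $G'(3)=-2$. Put $F_0(s)=LG(s/L)$. We will choose $L>3$ large and then $\epsilon>0$ small.

On $[1,3L]$ put $F_\epsilon=F_0-\epsilon(3L-s)^2$. Extend $F_\epsilon$ to an interval $[s_\epsilon,3L]$ so that it defines a smooth metric on $S^2$ with curvature $K_\epsilon>0$, and $K_\epsilon\ge1/(4\epsilon)$ on $I=[1-2\epsilon,1-\epsilon]$. This is possible because the slope has to increase from $1+O(\epsilon)$ to $2$ as $s$ decreases. Put $c=1/100$. Choose a smooth function $k(s)$ supported in $I$, with $0\le k\le2c/\epsilon$ and $\int k\,ds=c$. Then $k\le K_\epsilon/10$.

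Put $A=kF_\epsilon^{-1}ds^2$ and consider the metric
\[
dt^2+g_{F_\epsilon}+2tA+t^2\big(A^2-(k+\epsilon)g_{F_\epsilon}\big)
\]
on $S^2\times[-t_0,0]$. At $t=0$, the curvature operator has tangential entry $K_\epsilon$ and normal block $(k+\epsilon)\Id$. By the Codazzi equation, the mixed block has norm $k|F_\epsilon'|/(2\sqrt{F_\epsilon})\le2k$. So the curvature operator is positive if $t_0$ is small.

The Euclidean surface of revolution with metric $g_{F_\epsilon}$ has principal curvatures $\kappa_\varphi\in(0,F_\epsilon^{-1/2}]$ and $K_\epsilon/\kappa_\varphi>k$. Its second fundamental form is thus greater than $A$. For small $t_0$, the slice $t=-t_0$ therefore bounds a convex body of revolution in a round $3$-sphere of large radius, whose second fundamental form is greater than that of the slice. We glue in this body. By \cite[Theorem A]{RW}, two manifolds of positive sectional curvature, glued along isometric boundaries whose second fundamental forms have nonnegative sum, can be smoothed near the interface with positive sectional curvature. We obtain a ball $M$ with $\cR_M>0$. Its boundary has metric $g_{F_\epsilon}$, and there
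\[
A_M=A,\qquad H_M=k,\qquad R_M=2K_\epsilon+4(k+\epsilon),\qquad\int_{\partial M}H_M=2\pi c .
\]

\medskip\noindent
\emph{Step 2. The collar equation.}
Fix nonzero nonnegative smooth functions $\phi(s)$ and $\zeta(z)$, with compact supports in $(2,3)$ and $(0,1)$. For a small $\rho>0$, put $F=F_\epsilon+\rho\zeta\phi$. Given functions $a(s,z)>0$ and $b(s,z)$, consider the metric
\[
a^2dz^2+F^{-1}(ds+b\,dz)^2+F\,d\varphi^2
\]
on $S^2\times[0,1]$. The slices have Gauss curvature $K=-F_{ss}/2$ and mean curvature $H=-b_s/a$. Their principal curvature in the $\varphi$-direction is $\kappa=(F_z-bF_s)/(2aF)$. Put $\Phi=Fa_s-bH$. The variation formula for $H$, together with the Gauss equation, shows that the scalar curvature $R$ satisfies
\begin{equation}\label{flux}
\Phi_s=-H_z+a\big(K-\tfrac12R+\kappa(H-\kappa)\big).
\end{equation}
Let $f$ be the projection to $\partial M$. Then $|df|^2\le\lambda$ in operator norm, where $\lambda=(F+b^2/a^2)/F_\epsilon\ge1$.

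We prescribe $H=(1-\delta z)k$ and $R=\lambda R_M+2q/a$, for a function $q\ge0$ that vanishes when $s\le L$. For each $z$, this is the system of ordinary differential equations
\begin{equation}\label{ode}
b_s=-aH,\qquad Fa_s=\Phi+bH,\qquad\Phi_s=\delta k-q+a\big(K-\tfrac12\lambda R_M+\kappa(H-\kappa)\big).
\end{equation}

To choose $\rho$ and $q$, consider first the following limiting problem on $[1,3L]$, in which $F=F_0+\rho\zeta\phi$:
\begin{equation}\label{lim}
Fa_s=\Phi,\qquad\Phi_s=-q-\frac\rho2\zeta\phi''a-\frac{(\rho\zeta'\phi)^2}{4F^2a},\qquad a(1)=0,\quad\Phi(1)=\delta c .
\end{equation}
When $\rho=0$, the solution on $[1,3]$ is $a=\delta c\log s$. Therefore
\[
\frac d{d\rho}\Big|_{\rho=0}\Phi(3,z)=-\frac{\delta c\,\zeta}2\int\phi''\log s\,ds=\frac{\delta c\,\zeta}2\int\frac\phi{s^2}\,ds .
\]
We can thus fix $\rho>0$, independently of $L$, so that $\Phi>0$ on $[1,3]$ and
\[
\int_0^1\Phi(3,z)\,dz=(1+\gamma)\delta c\qquad\text{with }\gamma>0 .
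\]
Let $\chi$ be a smooth function on $[0,3]$ with integral one, which is zero on $[0,1]$ and positive on $(1,3]$. Put $q=\Phi(3,z)L^{-1}\chi(s/L)$. Then the solution of (\ref{lim}) has $\Phi\ge0$ and $\Phi(3L,z)=0$. Its first component, which we call $a_0$, is smooth up to $s=3L$, positive for $s>1$, and $O(\log L)$.

\medskip\noindent
\emph{Step 3. The collar.}
We solve (\ref{ode}) on $[s_\epsilon,2L]$, starting from $(a,b,\Phi)=(\epsilon,0,0)$. To the left of $I$ we have $b=0$ and $(Fa_s)_s=-2\epsilon a$, with $F\ge s-s_\epsilon$. The solution that is smooth at the pole has $a=\epsilon+O(\epsilon^2)$ and $\Phi=O(\epsilon^2)$.

On $[1-2\epsilon,1]$, the integrals of $K$, $R_M$ and $k$ are uniformly bounded. As long as $\epsilon/2\le a\le2\epsilon$, we have $|b|\le2c\epsilon$, so $\lambda$ and $\kappa$ are bounded. Then $\Phi=\delta\int^sk+O(\epsilon)$ and $|a-\epsilon|\le3c\epsilon$. These bounds therefore persist up to $s=1$, where $\Phi=\delta c+O(\epsilon)$. On $[1,2]$ the function $b$ is independent of $s$, and $\Phi_s=O(\epsilon)$ as long as $\epsilon/2\le a\le1$. So $\Phi$ stays close to $\delta c$, the function $a$ increases, and $a=\delta c\log s+O(\epsilon)$.

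We also need the $z$-derivatives. Differentiate (\ref{ode}) in $z$ and apply Gronwall's inequality, using the variables $(a/\epsilon,b/\epsilon,\Phi)$ on $[1-2\epsilon,1]$ and the bound on $b/a$ on $[1,2]$. This shows that $a_z$, $b_z$ and $\Phi_z$ are $O(\epsilon)$ for $s\le2$. On $[2,2L]$ the system is a regular perturbation of (\ref{lim}). So $(a,b)\to(a_0,0)$ there as $\epsilon\to0$, with one derivative in $z$ and any number in $s$.

Multiply $a-a_0$ and $b$ by a fixed nonincreasing cutoff function of $s$ that passes from $1$ to $0$ within $J=[3L/2,2L]$. This defines a smooth metric on all of $S^2\times[0,1]$. Outside $J$ we still have $H=(1-\delta z)k$. On $J$ we have $H=O(\epsilon)$, and $H\le0$ since $b\le0$.

Put $w=R-\lambda R_M$. For $s\le3L/2$ we have $aw=2q$. For $s\ge3L/2$, where $q$ has a positive lower bound, (\ref{flux}) shows that $aw\to2q$ uniformly. So $w\ge0$ for small $\epsilon$. The volume form is $a\,ds\,d\varphi\,dz$, and hence
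\begin{equation}\label{gain}
\int_{z=1}H\to2\pi(1-\delta)c,\qquad\frac12\int w\to2\pi(1+\gamma)\delta c .
\end{equation}

\medskip\noindent
\emph{Step 4. The conformal change.}
Let $N$ be $M$ with this collar attached. On $M$, put $f=\Id$ and $w=0$. If $n>3$, multiply $N$ and $M$ by a flat torus of unit volume. Away from the interface $z=0$ we have $R_N-|\Lambda^2df|f^*R_M\ge w$.

Put $c_n=\frac{4(n-1)}{n-2}$. Solve $-c_n\triangle u+wu=0$ with $u=1$ on $\partial N$. Then $0<u\le1$ and $\partial_\nu u>0$. Multiplying $g_N$ by $u^{4/(n-2)}$ multiplies $|\Lambda^2df|$ by $u^{-4/(n-2)}$. The new metric therefore satisfies (\ref{hyp}) away from the interface. Its mean curvature is $H_N=H+\frac{c_n}2\partial_\nu u$.

On $\{s\ge L\}$, which contains the support of $w$, we have $aw=O(1/L)$, $a=O(\log L)$ and $|\partial_z|\le2a$ once $\epsilon$ is small. The Poincar\'e inequality in the variable $z$ gives $\int w(1-u)^2\le\vartheta c_n\int|\nabla u|^2$, with $\vartheta=O(L^{-1}\log L)$. Thus
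\[
c_n\int_{\partial N}\partial_\nu u=\int_N\big(c_n|\nabla u|^2+wu^2\big)\ge\int_Nw\big(\vartheta^{-1}(1-u)^2+u^2\big)\ge\frac1{1+\vartheta}\int_Nw .
\]
Fix $L$ so that $\vartheta<\gamma$. By (\ref{gain}), $\int H_N>2\pi c=\int H_M$ for small $\epsilon$.

Outside $J$, we clearly have $H_N>(1-\delta)H_M$. Near $J$, the metrics converge in $C^1$ as $\epsilon\to0$, and $w$ is bounded above and below by positive constants. The function $v=1-u\ge0$ satisfies $-c_n\triangle v+wv=w$. A small quadratic barrier on coordinate balls tangent to the boundary gives a positive lower bound for $\partial_\nu u$ on $J$, independent of $\epsilon$. So $H_N>0=H_M$ on $J$ for small $\epsilon$. We now fix $\epsilon$.

It remains to smooth the interface, where $H\le H_M$. By \cite[Proposition 3.1]{Miao}, the metric before the conformal change is a uniform limit of smooth metrics $g_i$ whose scalar curvatures are uniformly bounded below, and which agree with it outside shrinking neighborhoods of the interface. Smooth $f$ in these neighborhoods to obtain uniformly Lipschitz maps $f_i$. Choose smooth uniformly bounded functions
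\[
w_i<R_{g_i}-|\Lambda^2df_i|f_i^*R_M
\]
that converge to $w$ almost everywhere. For large $i$, the Dirichlet problem above with $(g_i,w_i)$ has a positive solution $u_i$. These solutions converge to $u$ in $H^1$, and in $C^1$ near $\partial N$. The metric $u_i^{4/(n-2)}g_i$ and the map $f_i$ give the required example.

If $n=3$ then both inequalities in (\ref{hyp}) are strict. A $C^2$-small conformal change of $M$, with factor one on the boundary, then makes $A_M>0$. This proves Theorem \ref{sharp}.

\section{Spinorial energy}\label{sect3}

Section \ref{s31} proves Theorem \ref{rigid} and Section \ref{s32} proves Theorem \ref{adm}.

We first restate the definition from \cite{L}. Let $\pi_+$ be the projection of $E|_\Sigma$ to the tangential forms. Let $\cD$ be $D$ with the self-adjoint elliptic boundary condition $\pi_+\psi=0$. Then $\overline 1_C$ is the component of $1_C$ orthogonal to $\nu\Ker(\cD)|_\Sigma$, and
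\[
\cE_C=\inf\{Q_N(\psi)\ :\ D\psi=0,\ \pi_+\psi=\overline 1_C\}.
\]
We use this boundary condition in both even and odd dimensions. Complexifying or doubling $E$ only adds copies of the homogeneous problem, and does not change the infimum. The form $\overline 1_C$ is even, so the even part of a solution is again a solution. Under (\ref{hyp}), the infimum is attained by an even section.

\subsection{The equality case}\label{s31}

Assume (\ref{hyp}) and $\cE_C=0$. Let $\psi$ be an even minimizer. It is parallel.

\begin{proof}[Proof of part 1 of Theorem \ref{rigid}]
On $C$ we have $\psi=1+\nu\beta$. Put $S=\frac12(A_N+A_M)$ and $B=\frac12(A_N-A_M)$. By (\ref{gauss}), for all $X\in TC$,
\[
SX\wedge\beta=\iota_{BX}\beta,\qquad\nabla^\Sigma_X\beta=-BX .
\]
Let $Y$ be the vector field dual to $\beta_1$. The parts of degree zero, one and two give
\[
BY=0,\qquad\nabla^\Sigma Y=-B,\qquad SX\wedge Y=\iota_{BX}\beta_3 .
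\]
In the last equation take $X=e_i$, apply $\iota_{e_i}$ and sum. As $B$ is symmetric, we get $SY=(\Tr S)Y=hY$. Hence $A_NY=A_MY=hY$.

Put $\rho_N=\sum_{i<n}\langle\cR_N(e_i\wedge Y),e_i\wedge Y\rangle$, and define $\rho_M\ge0$ similarly. The two Gauss equations are
\[
\Ric_\Sigma(Y,Y)=\rho_N+h(H_N-h)|Y|^2=\rho_M+h(H_M-h)|Y|^2 .
\]
Adding them gives $2\Ric_\Sigma(Y,Y)=\rho_N+\rho_M$.

We claim that $\rho_N\ge0$. As a form on $N$, the degree two part of $\psi$ is $\nu\wedge Y$. The scalar part of the equation $\cR'(\zeta)\psi=0$ in Lemma \ref{par} therefore shows that $\cR'(\nu\wedge Y)=0$. Since also $\Ric'(Y,Y)=0$, the operator $\cR'$ does not contribute to $\rho_N$. The claim follows because $\cR_N-\cR'\ge0$.

Thus $\Ric_\Sigma(Y,Y)\ge0$. Taking the divergence of $\nabla^\Sigma_YY=0$ gives
\[
Y(\Tr B)=|B|^2+\Ric_\Sigma(Y,Y)\ge|B|^2 .
\]
So $B$ vanishes at the maximum and minimum points of $\Tr B$ on $C$. It follows that $\Tr B\equiv0$, and then that $B\equiv0$. If $M$ is flat then $N$ is flat by Lemma \ref{par}.
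\end{proof}

One cannot conclude in this generality that $N$ and $M$ are isometric, as is shown by product cylinders of different lengths.

\begin{proof}[Proof of part 2 of Theorem \ref{rigid}]
Suppose that $\overline 1_C=0$. Then some $\eta\in\Ker(\cD)$ has boundary value $1_C\nu$. Equations (\ref{boch}) and (\ref{pot}) give $Q_N(\eta)+\int_Ch=0$, contrary to the hypothesis. So $\psi\ne0$, and Lemma \ref{par} settles the case of positive sectional curvature.

Let $M\subset\R^n$ have $A_M>0$. Then $N$ is Ricci flat. We use an integral formula of Herglotz type; compare \cite{GuanShen}. The bilinear form $[A,A']=\Tr A\,\Tr A'-\langle A,A'\rangle$ on symmetric tensors is Lorentzian. The Gauss equation gives
\[
[A_N,A_N]=R_\Sigma=[A_M,A_M]>0.
\]
So $H_N$ has a constant sign $\varsigma=\pm1$ on a given component $Z$. The reverse Cauchy-Schwarz inequality gives $\varsigma[A_N,A_M]\ge R_\Sigma$.

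Put the origin inside $M$, so that $p=\langle x,\nu\rangle>0$. The Hessian of $|x|^2/2$ on $\partial M$ is $\Id-pA_M$. The tensors $H_N\Id-A_N$ and $H_M\Id-A_M$ are divergence free. Integrating them against this Hessian gives
\[
\varsigma(n-2)\int_ZH_N=\varsigma\int_Zp\,[A_N,A_M]\ge\int_Zp\,R_\Sigma=(n-2)\int_ZH_M .
\]
The hypothesis excludes $\varsigma=-1$. Hence $H_N>0$ and $\cB_{\partial N}\le0$. By Theorem \ref{main}, $N$ is isometric to $M$.
\end{proof}

\begin{remark}\label{torus}
Let $M$ be the unit ball in $\R^n$, $n\ge3$. Let $N$ be the complement of a unit ball in a large flat torus, with the trivial spin structure and the opposite orientation. Let $f:N\to M$ extend the boundary identification. Then $A_N=-A_M$, so $H_N+H_M=0$. By (\ref{gauss}), the section $\nu$ is parallel along $\Sigma$. It extends to a parallel section $\eta$, since $E$ has trivial holonomy. Hence $\overline 1_{\partial N}=0$ and $\cE_{\partial N}=0$.

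Now multiply $g_N$ by $u^{4/(n-2)}$, where $\triangle u<0$ and $u|_\Sigma=1$. The section $u^{-(n-1)/(n-2)}\eta$ solves the new Dirac equation and has the same boundary value. So $\cE_{\partial N}=0$, although $R_N>0$. In particular, the equality statements in \cite[Propositions 2.26 and 2.27]{L} need the assumption $\overline 1_C\ne0$.
\end{remark}

\subsection{Large spheres}\label{s32}

To construct $g_r$, interpolate between $g_{Eucl}$ and $g$ on $\{r/2\le|x|\le r\}$. Then make the conformal change to zero scalar curvature with factor one on the boundary. The Schauder estimates give (\ref{back}). If $n=3$, one can instead use the Weyl embedding of $\partial N_r$. After rescaling, it is $O(r^{-\tau})$-close in $C^2$ to the standard embedding \cite[Section 2]{FST}.

\begin{proof}[Proof of Theorem \ref{adm}]
We may assume that $\tau<\min(n-2,n/2)$. Put $m'=\frac{n-1}2\vol(S^{n-1})m$. We use the orthonormalized coordinate frames on $M_r$ and on the end of $X$. Witten's argument \cite{LP,Witten} gives a solution $\Psi$ of the untwisted Dirac equation on $X$, in the bundle with fiber $\Cl_n$, such that $\Psi-1=O_1(|x|^{-\tau})$ and
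\begin{equation}\label{witten}
\int_X\Big(|\nabla(\Psi c)|^2+\frac{R_g}4|\Psi c|^2\Big)=m'|c|^2\qquad\text{for all }c\in\Cl_n .
\end{equation}

Rescale lengths in $N=N_r$ and $M=M_r$ by $1/r$. This multiplies the energy by $r^{2-n}$. Put $\epsilon=r^{-\tau}$, so that $\epsilon^2=o(r^{2-n})$. All implied constants below are independent of $r$. The twisting connection and its curvature are $O(\epsilon)$, so $D\Psi=O(\epsilon)$. Over $\Sigma$, the trivialization of $E$ by our frames agrees with the canonical identification up to $O(\epsilon)$ in $C^1$, for a suitable choice of spin lift. Put
\[
\|\zeta\|^2=\int_N\Big(|\nabla\zeta|^2+\frac{R_N}4|\zeta|^2\Big)+\int_\Sigma|\zeta|^2 .
\]
The Poincar\'e inequality on the annulus $\{\frac12\le|x|\le1\}$ and the Sobolev inequality on $X$ give $\|\zeta\|_{L^2(N)}\lesssim\|\zeta\|$.

Let $v\in\Cl_n$ be the volume element, and let $s(\zeta)$ be the mean of $\langle\zeta,v\rangle$ on $\Sigma$. We claim that for large $r$,
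\begin{equation}\label{coerc}
\|\zeta\|\lesssim\|D\zeta\|_{L^2(N)}+\|\pi_+\zeta\|_{H^{1/2}(\Sigma)}+|s(\zeta)| .
\end{equation}
After subtracting an extension of $\pi_+\zeta$ supported in the annulus, we may assume that $\pi_+\zeta=0$. Then $\langle\cA\zeta,\zeta\rangle=0$. By (\ref{pot}), $V$ acts on $\nu e_I$ by $n-1-|I|+O(\epsilon)$. So (\ref{boch}) gives
\[
\int_N\Big(|\nabla\zeta|^2+\frac{R_N}4|\zeta|^2\Big)+\int_\Sigma|\zeta-\langle\zeta,v\rangle v|^2\le\|D\zeta\|^2_{L^2(N)}+O(\epsilon)\|\zeta\|^2 .
\]
The Poincar\'e and trace inequalities on the annulus bound the $L^2(\Sigma)$-norm of $\langle\zeta,v\rangle$ by a multiple of $|s(\zeta)|+\|\nabla\zeta\|_{L^2}+\epsilon\|\zeta\|$. This proves (\ref{coerc}).

Write $\overline 1_\Sigma=1-\nu\eta$ with $\eta\in\Ker(\cD)$. By (\ref{coerc}), the definition of $\overline 1_\Sigma$ and (\ref{green}),
\[
\|\eta\|^2\lesssim\int_\Sigma|\eta|^2=\int_\Sigma\langle\nu\eta,1\rangle=\int_\Sigma\langle\nu\eta,1-\Psi\rangle-\int_N\langle\eta,D\Psi\rangle\lesssim\epsilon\|\eta\| .
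\]
Hence $\overline 1_\Sigma-1=O(\epsilon)$ in $H^{1/2}(\Sigma)$.

Let $\psi$ be any solution of $D\psi=0$ with $\pi_+\psi=\overline 1_\Sigma$. Put $c=1+s(\psi)v$. Then (\ref{coerc}) gives $\|\psi-\Psi c\|\lesssim\epsilon|c|$. By (\ref{witten}),
\[
\int_N\Big(|\nabla\psi|^2+\frac{R_N}4|\psi|^2\Big)=r^{2-n}\big(m'+o(1)\big)|c|^2 .
\]

The rest of $Q_N(\psi)$ comes from the twisting curvature, which is $O(\epsilon)$. The compact core has volume $O(r^{-n})$. Since $\tau<n/2$, outside the core we have $\psi-c=O(\epsilon|c|)$ and $df-\Id=O(\epsilon)$ in $L^2$. Up to an error $O(\epsilon^2|c|^2)$, we can therefore discard the core and replace $\psi$ by $c$ and $df$ by $\Id$. As $c$ commutes with $2$-forms, the integrand becomes $-\frac14R_M|c|^2=0$. We conclude that
\[
r^{n-2}Q_N(\psi)=\big(m'+o(1)\big)\big(1+s(\psi)^2\big),
\]
uniformly over all solutions $\psi$.

Since $m'>0$, it remains to find a solution with $s(\psi)=0$. If $n$ is odd then any even solution will do. If $n$ is even then $\Ker(\cD)\ne0$, because $\chi(M)\deg f\ne0$ \cite[Remark 2.18]{L}. By (\ref{coerc}), $s$ is nonzero on $\Ker(\cD)$. We can therefore adjust any solution to have $s(\psi)=0$. This proves the theorem.
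\end{proof}

\end{document}
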